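\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=false]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ntn}[thm]{Notation}
\newtheorem{pbm}[thm]{Problem}
\newtheorem{ctn}[thm]{Construction}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\id}{\operatorname{id}}

\title[An iterated logarithm in Rokhlin dimension]{An Iterated Logarithm
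 in the Rokhlin Dimension of Free Actions of Finite Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 55M30, 46L55; Secondary 55M35, 20J06, 37B05.}

\begin{document}

\begin{abstract}
Let a finite group $G$ act freely on a compact Hausdorff space.
Suppose that the restriction to each subgroup of prime order has
Rokhlin dimension (equivalently, equivariant index) at most~$N$.
We prove that the whole action has Rokhlin dimension at most
$64 \, |G| \, (N + 1)^{\log^* |G|}$,
where $\log^*$ is the iterated logarithm.

The last factor cannot be replaced by a constant depending on~$N$.
For $G = (\mathbb{Z} / 2 \mathbb{Z})^r$ and an integer $q$ with
$2 \leq q < N / 4$, we give actions on products of $N$-spheres
which satisfy the hypothesis and have Rokhlin dimension at least
$c \, |G| \, q^{\log^* |G|}$, with $c > 0$ independent of~$r$.
The cohomological index of these actions grows at most linearly in $|G|$.
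There are similar examples for odd primes.

As an application, we obtain a free action of an infinite abelian group
in which each nontrivial element acts freely on a subshift factor of one
fixed cubical shift, although every factor which embeds in any cubical shift
has a finite orbit.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{S_Intro}

The Borsuk--Ulam theorem shows that some free actions are
more complicated than others.
The standard measure of this complexity goes back to Krasnoselskii, Yang,
Conner--Floyd, and Schwarz.
The \emph{index} $\ind_G (X)$ of a free action of a finite group $G$
on a compact space $X$ is the least dimension of a free $G$-complex
which receives an equivariant map from~$X$; see \cite{Sch, Mat}.
The same number appears in operator algebras.
Hirshberg, Winter, and Zacharias~\cite{HWZ} defined the Rokhlin dimension
of an action on a C*-algebra, and for the action on $C (X)$ it is
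equal to $\ind_G (X)$.

An action of $G$ is free as soon as each subgroup of prime order acts freely.
This paper is about the quantitative form of that statement.
We have three reasons to be interested in it.

\emph{\textbf{Detection on subgroups.}}
The theorems of Quillen~\cite{Qui} and Chouinard~\cite{Cho} show that
nilpotence and projectivity are detected on small subgroups.
For the index there is an obvious estimate of this kind.
If $\ind_C (X) \leq N$ for all subgroups $C$ of prime order,
then coinducing from these subgroups and taking the product gives
\begin{equation}\label{E_Triv}
\ind_G (X) \leq N \sum_C [G : C].
\end{equation}
Each term is linear in $|G|$.
For $G = (\Z / 2 \Z)^r$, however, the sum is quadratic in~$|G|$.

\emph{\textbf{Markers and shift embeddings.}}
Tsukamoto, Tsutaya, and Yoshinaga~\cite{TTY} used the index of sets of
periodic points to construct a free action of $\Z$ without the marker
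property.
See \cite{Shi, DL} for subsequent examples.
In such arguments, the threshold is linear growth in the order of the group.
Indeed, a compact free invariant subset of the cubical shift
$([0, 1]^d)^G$ has index less than $d \, |G|$.

\emph{\textbf{Rokhlin towers for amenable groups.}}
Naryshkin's construction of castles~\cite{Nar} simplifies open covers
first for cyclic groups and then for general groups.
He asks whether every free action of an amenable group with the marker
property satisfies his condition FCSB in measure,
which is equivalent to the uniform Rokhlin property.
For locally finite groups, this leads one to ask how much dimension is
needed to combine witnesses for the freeness of many individual elements.

All three point to the following question.
\begin{quote}
If $\ind_C (X) \leq N$ for every subgroup $C \subseteq G$ of prime order,
is $\ind_G (X) / |G|$ bounded by a function of $N$ alone?
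\end{quote}

We show that the answer is no, and we determine the rate of growth
up to the base of an exponential.
Let $F (G, N)$ be the supremum of $\ind_G (X)$ over all compact
Hausdorff free $G$-spaces satisfying the hypothesis of the question.
Theorem~\ref{T_Upper} states that, for every nontrivial finite group~$G$,
\begin{equation}\label{E_Up}
F (G, N) \leq 64 \, |G| \, (N + 1)^{\log^* |G|}.
\end{equation}
Now let $p$ be prime, let $q \geq 2$ be an integer,
and let $N > 2 p q$, with $N$ odd if $p$ is odd.
Corollary~\ref{C_Lower} provides $c > 0$ such that,
for all $r \geq 1$ and $E = (\Z / p \Z)^r$,
\begin{equation}\label{E_Low}
F (E, N) \geq c \, |E| \, q^{\log^* |E|}.
\end{equation}
In particular, the question has a negative answer for each $N \geq 9$.
For $p = 2$ and large $N$, the bases in (\ref{E_Up}) and~(\ref{E_Low})
differ by a factor of about four.

We should be clear about the scope of these results.
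We have not found the question stated in the literature,
and we know of no earlier superlinear lower bound for $F (G, N)$,
or earlier upper bound comparable to~(\ref{E_Up}).
We do not solve Naryshkin's problem.

The usual lower bound for the index uses nonvanishing of classes from
group cohomology, as in~\cite{FH}.
For our examples with $p = 2$ it gives nothing beyond a linear estimate
(Proposition~\ref{P_Coh}).
Gaps between the index and its cohomological bound are known in other
situations, notably from Stolz's work on projective spaces~\cite{Sto}.
Here we use the whole cochain complex, as an object of the derived category
of $\F_p [E]$.
Two familiar ideas enter.
One is localization to points with large stabilizers,
in the tradition of Borel and Quillen~\cite{Qui}.
The other is that a complex built in few steps cannot have small support;
see Carlsson~\cite{Car} and
Avramov--Buchweitz--Iyengar--Miller~\cite{ABIM}.
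We use it in the form involving Koszul objects
and the ghost lemma, as in~\cite{BIKO}.
The new step is a recursion (Proposition~\ref{P_Rec}).
It divides the dimension of a target complex by~$q$,
at the price of replacing the corank of its stabilizers by roughly
its logarithm.
The proof of~(\ref{E_Up}) runs a geometric recursion in the opposite direction.
The outcome resembles the upper and lower bounds of
Cole--Vishkin~\cite{CV} and Linial~\cite{Lin} for symmetry breaking in
distributed computing, although we do not use their results.

The paper is organized as follows.
Section~\ref{S_Index} contains the definitions and the examples.
We prove~(\ref{E_Up}) in Section~\ref{S_Upper}.
Section~\ref{S_Alg} collects three lemmas on complexes of
$\F_p [E]$-modules,
which are combined in Section~\ref{S_Lower} to prove~(\ref{E_Low}).
Section~\ref{S_Shift} gives the application to cubical shifts,
and Section~\ref{S_Open} lists some open problems.

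The following notation is in force throughout.

\begin{ntn}
Set $t_0 = 1$ and $t_{j + 1} = 2^{t_j}$.
For $x \geq 1$, let $\log^* x$ be the least $j$ such that $x \leq t_j$.
\end{ntn}

\begin{ntn}
The cardinality of a finite set $A$ is $|A|$.
If $G$ acts on $Z$, then $G_z$ is the stabilizer of $z$,
and $Z^H$ is the fixed set of a subgroup~$H$.
Maps between spaces are continuous.
The \emph{corank} of a subgroup $H \subseteq (\Z / p \Z)^r$
is the number $\rho$ for which $H$ has index~$p^{\rho}$.
\end{ntn}

\section{The index and the basic examples}\label{S_Index}

In this section we recall why the index is the Rokhlin dimension,
describe the spaces used for the lower bound,
and estimate their cohomological index.

\begin{dfn}
For a finite group $G$, let $E_n G$ be the join of $n + 1$ copies of~$G$.
We realize it in the standard simplex of $\R^{(n + 1) |G|}$.
For a compact Hausdorff free $G$-space $X$, the \emph{index} $\ind_G (X)$ is
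the least $n$ for which there is an equivariant map $X \to E_n G$.
\end{dfn}

The complex $E_n G$ is free, $n$-dimensional, and $(n - 1)$-connected.
So every free $G$-CW complex of dimension at most $n$ maps equivariantly to it.
The next lemma is well known; compare~\cite{GHTW}.

\begin{lem}
The Rokhlin dimension of the induced action $\alpha$ on $C (X)$,
with or without commuting towers, is $\ind_G (X)$.
\end{lem}

\begin{proof}
Since $C (X)$ is commutative, Rokhlin dimension at most $n$ means the following.
For each $\varepsilon > 0$ there are positive contractions $f_g^{(l)}$,
for $g \in G$ and $0 \leq l \leq n$, which satisfy the relations
\[
f_g^{(l)} f_h^{(l)} = 0 \quad (g \neq h),
\qquad
\alpha_h (f_g^{(l)}) = f_{h g}^{(l)},
\qquad
\sum_{l, g} f_g^{(l)} = 1
\]
to within~$\varepsilon$.
Exact solutions are the same as equivariant maps $X \to E_n G$.
Given an approximate solution, the functions
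$\alpha_g \bigl( (f_1^{(l)} - \varepsilon - \varepsilon^{1/2})_+ \bigr)$
satisfy the first two relations exactly.
Their sum is invariant, and is invertible if $\varepsilon$ is small.
Dividing by it gives an exact solution.
\end{proof}

\begin{ctn}\label{C_X}
Let $p$ be prime and let $N \geq 1$, with $N$ odd if $p$ is odd.
Let $E$ be a nontrivial countable abelian group of exponent~$p$,
written additively.
For each subgroup $C$ of order $p$, fix a free orthogonal action
of $C$ on $S^N$ and an invariant triangulation.
Set
\[
X_E = \prod_C \Map_C (E, S^N),
\]
where $\Map_C$ denotes the $C$-equivariant functions.
Let $E$ act on each factor by $(g x) (h) = x (h + g)$.
Evaluation at $0$ in the factor indexed by $C$ is a $C$-equivariant map to~$S^N$.
Thus $\ind_C (X_E) \leq N$ for all $C$, and $E$ acts freely.

Let $\cL$ be the set of all \emph{lines} in $E$,
that is, cosets of subgroups of order~$p$.
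For a coset $c$ of $C$, put $S_c = \Map_C (c, S^N) \cong S^N$.
Then $X_E = \prod_{c \in \cL} S_c$.
The group $E$ permutes the factors by translating the lines,
and the stabilizer of a line has order~$p$.
\end{ctn}

The argument for the next result is the standard one for the
cocircuit ideals of Dahmen and Micchelli~\cite{DM}.
The result is not needed later.

\begin{prp}\label{P_Coh}
Let $E = (\Z / 2 \Z)^r$.
Then the classifying homomorphism $H^i (E; \F_2) \to H^i (X_E / E; \F_2)$
is zero for $i > (N + 1) (|E| - 1) - r$.
\end{prp}

\begin{proof}
The ring $H^* (E; \F_2)$ is a polynomial ring in $r$ variables.
List each nonzero linear form $N + 1$ times,
obtaining a list of length $n = (N + 1) (|E| - 1)$.
For a sublist $A$, let $\pi_A$ be the product of its members.
We claim that the kernel contains $\pi_A f$ for every homogeneous $f$
with $\deg (f) + |A| > n - r$.
The case $A = \varnothing$ is the proposition.

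Suppose that the complement of $A$ does not span.
Then for some $C$ of order two,
$A$ contains all the forms in the list which are nonzero on~$C$.
Their product is the Euler class of the representation $\Map_C (E, \R^{N + 1})$.
It vanishes on $X_E / E$, because $X_E$ has a nowhere zero equivariant map
to this representation.
If the complement of $A$ spans, then $|A| \leq n - r$, so $\deg (f) > 0$.
Thus $f$ is in the ideal generated by the complement of~$A$,
and the claim follows by descending induction on~$|A|$.
\end{proof}

\section{The upper bound}\label{S_Upper}

In this section $G$ is any nontrivial finite group, and $X$ is a compact
Hausdorff free $G$-space with $\ind_C (X) \leq N$ for all subgroups $C$
of prime order.
We map $X$ to a sequence of polyhedra with larger and larger orbits.
Each polyhedron is used to select a small part of the data
in~(\ref{E_Triv}), and only that part is recorded in the next one.

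\begin{dfn}
Let $w \geq 0$ and $1 \leq M \leq |G|$.
A \emph{$(w, M)$-model} is a compact invariant polyhedron $Z$ in an orthogonal
representation of $G$, together with an equivariant map $X \to Z$, such that:
\begin{enumerate}
\item
$\dim (Z^L) \leq w \, [G : L]$ for every subgroup $L \subseteq G$.
\item
Every orbit in $Z$ has at least $M$ points.
\end{enumerate}
\end{dfn}

A point is a $(0, 1)$-model.

\begin{ntn}\label{N_Packets}
Let $\cH$ contain one subgroup from each conjugacy class of nontrivial
subgroups of~$G$.
Let $\cY$ be the $G$-set $\coprod_{H \in \cH} G / H$.
Every nontrivial subgroup is the stabilizer of some $y \in \cY$.

For $H \in \cH$, choose a subgroup $C \subseteq H$ of prime order and a
$C$-equivariant map $u \colon X \to E_N C$.
For a coset $y \in G / H$, regarded as a subset of $G$, define a compact
polyhedron
\[
Y_y = \bigl\{ v \colon y \to E_N C \ : \
 v (g c^{-1}) = c \, v (g) \mbox{ for } g \in y, \, c \in C \bigr\}.
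\]
Left translation by $a \in G$ takes $Y_y$ to $Y_{a y}$.
Define $v_y \colon X \to Y_y$ by $v_y (x) (g) = u (g^{-1} x)$.
Then $v_{a y} (a x) = a \, v_y (x)$.
The group $G_y$ has no fixed point in~$Y_y$.
Indeed, for $g \in y$ and $c \in C \setminus \{ 1 \}$, we have
$g c g^{-1} \in G_y$ and $(g c g^{-1} v) (g) = c \, v (g) \neq v (g)$.
\end{ntn}

We use two standard facts about semialgebraic sets~\cite{BCR}.
Semialgebraic maps do not raise dimension,
and the dimension of the domain is at most the dimension of the image
plus the largest dimension of a fiber.

\begin{lem}\label{L_Generic}
Let $Z$ be a compact invariant polyhedron in a representation of $G$,
and let $s \geq 1$ be an integer.
There are polynomials $\varphi_{i, y}$, for $1 \leq i \leq s$ and $y \in \cY$,
which satisfy $\varphi_{i, g y} (g z) = \varphi_{i, y} (z)$ and have the
following property.

Let $z \in Z$ and set $K = G_z$.
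Let $(i_1, H_1), \ldots, (i_n, H_n)$ be distinct elements of
$\{ 1, \ldots, s \} \times \cH$.
For each $\nu$, let $A_{\nu} \subseteq G / H_{\nu}$ be a nonempty set on which
$y \mapsto \varphi_{i_{\nu}, y} (z)$ is constant,
and let $b_{\nu}$ be the number of $K$-orbits which meet~$A_{\nu}$.
Then
\[
\sum_{\nu = 1}^n (b_{\nu} - 1) \leq \dim (Z^K).
\]
\end{lem}

\begin{proof}
Let $\Phi$ be the finite dimensional space of families $(\varphi_{i, H})$
in which $\varphi_{i, H}$ is an $H$-invariant polynomial of degree at most~$|G|$.
Put $\varphi_{i, g H} (z) = \varphi_{i, H} (g^{-1} z)$.

Fix a subgroup $K$, the pairs $(i_{\nu}, H_{\nu})$, and the sets $A_{\nu}$,
and suppose that the inequality fails for these data.
Let $z$ have stabilizer~$K$.
Cosets $g H$ in different $K$-orbits give points $g^{-1} z$
in different $H$-orbits.
By interpolation and averaging, any $H$-invariant function on $G z$ is the
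restriction of an $H$-invariant polynomial of degree at most~$|G|$.
So the constancy conditions at $z$ define a subspace of $\Phi$ of codimension
$\sum_{\nu} (b_{\nu} - 1) > \dim (Z^K)$.
The union of these subspaces, over all $z \in Z$ with stabilizer $K$,
is a semialgebraic set of dimension less than $\dim (\Phi)$.
There are only finitely many choices of data,
so some element of $\Phi$ avoids all these sets.
\end{proof}

\begin{prp}\label{P_Step}
Suppose that there is a $(w, M)$-model, and let $s \geq 1$ be an integer.
Then there is a $(w', M')$-model with
\[
w' = (N + 1) w + \frac{N s^2}{M}
\qquad \mbox{and} \qquad
M' = \min (2^s, |G|).
\]
\end{prp}

\begin{proof}
Let $Z_0$ be the given model, and choose $\varphi_{i, y}$ as in
Lemma~\ref{L_Generic}.
For $\eta \geq 0$, call a set $A \subseteq \{ 1, \ldots, s \} \times \cY$
\emph{$\eta$-admissible} if there is $z \in Z_0$ such that,
for all $(i, y) \in A$,
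\begin{equation}\label{E_Adm}
\begin{aligned}
\| g z - z \| & \leq \eta && \mbox{for all } g \in G_y, \\
\varphi_{i, y} (z) & \geq \varphi_{i, y'} (z) - \eta
  && \mbox{whenever } G_{y'} = G_y.
\end{aligned}
\end{equation}
There are finitely many sets $A$, and $Z_0$ is compact.
So we can fix $\eta > 0$ such that all $\eta$-admissible sets are $0$-admissible.

Choose piecewise linear functions $\psi_{i, y}$ on $Z_0$ which are within
$\eta / 4$ of $\varphi_{i, y}$ and satisfy the same equivariance relation.
(Approximate $\varphi_{i, H}$, average over $H$, and translate.)
Set
\[
\gamma_{i, y}
 = \Bigl( \frac{\eta}{2} + \psi_{i, y}
     - \max_{G_{y'} = G_y} \psi_{i, y'} \Bigr)_+ .
\]
If $\gamma_{i, y} (z) > 0$, then the second condition in~(\ref{E_Adm}) holds.
Also, for all $i$ and $z$ and each nontrivial subgroup $D$,
there is $y$ with $G_y = D$ and $\gamma_{i, y} (z) > 0$.

We construct compact invariant polyhedra $Z_1, \ldots, Z_s$,
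with linear equivariant projections $Z_i \to Z_{i - 1}$
and equivariant maps $f_i \colon X \to Z_i$.
Write $\pi$ for each of the projections to~$Z_0$.
Suppose that $Z_{i - 1}$ and $f_{i - 1}$ have been constructed.
Take an invariant triangulation of $Z_{i - 1}$, and subdivide it barycentrically
at least twice, until the image under $\pi$ of each simplex has diameter
at most $\eta / 2$.
The stabilizers of the vertices of any simplex then form a chain,
and the smallest one is the stabilizer of each interior point.
For a subgroup $D$, let $\lambda_D (z)$ be the sum of the barycentric
coordinates of $z$ at the vertices with stabilizer~$D$.
Define
\[
\beta_{i, y} (z) =
\begin{cases}
\min \bigl( \lambda_{G_y} (z), \, \gamma_{i, y} (\pi (z)) \bigr)
   & [G : G_y] < M' \\
0 & \mbox{otherwise},
\end{cases}
\]
and
\[
Z_i = \bigl\{ \bigl( z, (\beta_{i, y} (z) v_y)_{y \in \cY} \bigr) \ : \
  z \in Z_{i - 1}, \ v_y \in Y_y \bigr\}.
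\]
Each $Y_y$ lies in an affine hyperplane not containing the origin,
and $\beta_{i, y}$ is piecewise linear.
Therefore $Z_i$ is a compact polyhedron.
It is invariant because $\beta_{i, g y} (g z) = \beta_{i, y} (z)$.
Define $f_i (x)$ by taking $z = f_{i - 1} (x)$ and $v_y = v_y (x)$.
We will show that $Z_s$ is a $(w', M')$-model.

We first consider orbits.
Let $z \in Z_{i - 1}$ have stabilizer $D$ with $[G : D] < M'$.
Then $D$ is nontrivial and $\lambda_D (z) > 0$.
So $\beta_{i, y} (z) > 0$ for some $y$ with $G_y = D$.
Since $D$ has no fixed point in $Y_y$, the stabilizer of any point
of $Z_i$ over $z$ is a proper subgroup of~$D$.
Thus each step at least doubles the size of every orbit with fewer than $M'$
points, and all orbits in $Z_s$ have at least $M'$ points.

To estimate dimensions, take a point of $Z_s$, with images $z_i \in Z_i$, and set
\[
A = \{ (i, y) : \beta_{i, y} (z_{i - 1}) > 0 \}.
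\]
We claim that
\begin{equation}\label{E_Count}
\sum_{(i, y) \in A} |y| \leq \Bigl( w + \frac{s^2}{M} \Bigr) |G|.
\end{equation}
If $(i, y) \in A$, then $z_0$ is within $\eta / 2$ of a point fixed by~$G_y$.
So $z_0$ shows that $A$ is $\eta$-admissible.
Hence there is $z \in Z_0$ satisfying~(\ref{E_Adm}) with $0$ in place of~$\eta$.
Its stabilizer $K$ contains $G_y$ for all $(i, y) \in A$.

Partition $A$ according to the value of $(i, G_y)$.
For fixed $i$, the groups $G_y$ which occur form a chain of subgroups
of index less than~$2^s$.
There are at most $s$ of them, and no two are conjugate.
So there are at most $s^2$ parts, and they correspond to distinct elements of
$\{ 1, \ldots, s \} \times \cH$.
The value $\varphi_{i, y} (z)$ is constant on each part.
By Lemma~\ref{L_Generic}, $A$ meets at most $s^2 + w [G : K]$ orbits of~$K$.
Since $G_y \subseteq K$ and $|y| = |G_y|$,
the sum of $|y|$ over any one of these orbits is~$|K|$.
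Now (\ref{E_Count}) follows from $|K| \leq |G| / M$.

Finally, let $L \subseteq G$ be a subgroup.
Partition $Z_s^L$ into finitely many semialgebraic sets
according to the value of~$A$.
On one of these sets, a point is determined by $z_0 \in Z_0^L$
and by the functions $v_y$ chosen at step $i$, for $(i, y) \in A$.
Together these form an $L$-invariant function on
$\coprod_{(i, y) \in A} y$.
The action of $L$ on this finite set is free,
and each value of the function lies in a polyhedron of dimension~$N$.
By~(\ref{E_Count}),
\[
\dim (Z_s^L)
 \leq w [G : L] + \frac{N}{|L|} \Bigl( w + \frac{s^2}{M} \Bigr) |G|
 = w' [G : L].
\qedhere
\]
\end{proof}

\begin{thm}\label{T_Upper}
There is a $(w, |G|)$-model with $w < 64 (N + 1)^{\log^* |G|}$.
In particular,
\[
\ind_G (X) \leq 64 \, |G| \, (N + 1)^{\log^* |G|}.
\]
\end{thm}

\begin{proof}
Set $s_1 = 8$ and $s_{j + 1} = 2^{s_j / 2}$.
Then $s_j \geq 4 t_j$ for all $j \geq 1$.
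Indeed, this holds for $j = 1$, and it implies
$s_{j + 1} \geq t_{j + 1}^2 \geq 4 t_{j + 1}$.

Apply Proposition~\ref{P_Step} to a point, with $s = s_1$.
We get a $(w_1, \min (2^{s_1}, |G|))$-model with $w_1 = 64 N$.
Suppose that we have a $(w_j, 2^{s_j})$-model and $2^{s_j} < |G|$.
Since $s_{j + 1}^2 = 2^{s_j}$, the proposition gives a
$(w_{j + 1}, \min (2^{s_{j + 1}}, |G|))$-model with
$w_{j + 1} + 1 = (N + 1) (w_j + 1)$.
Thus $w_j < 64 (N + 1)^j$, and we reach a $(w_j, |G|)$-model for some
$j \leq \log^* |G|$.
This model is a free $G$-complex of dimension at most $w_j |G|$.
\end{proof}

\section{Complexes built from permutation modules}\label{S_Alg}

This section contains the algebraic preparation for the lower bound.
Fix a prime $p$, and set $k = \F_p$ and $E = (\Z / p \Z)^r$ with $r \geq 1$.

We work in the bounded derived category of finite dimensional $k [E]$-modules,
with cohomological grading.
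Tensor products are over $k$, with the diagonal action.
For a finite complex $Z$ on which $E$ acts by cellular homeomorphisms,
$C_* (Z)$ and $C^* (Z)$ are the cellular chains and cochains
with coefficients in~$k$.
They are dual to each other, and agree with the singular complexes
in the derived category.
The \emph{unit} $k \to C^* (Z)$ is dual to the augmentation $C_* (Z) \to k$.

\begin{dfn}
The zero complex has \emph{type} $(0, b)$.
A complex $B$ has \emph{type} $(n, b)$ if there is an exact triangle
$B' \to B \to B'' \to B' [1]$ in which $B'$ has type $(n - 1, b)$
and $B''$ is a finite, possibly empty, direct sum of shifts of modules
$k [E / H]$ with $H$ of corank at most~$b$.
\end{dfn}

The module $k [E / H] \otimes k [E / H']$ is a sum of copies of
$k [E / (H \cap H')]$.
So the tensor product of complexes of types $(n, b)$ and $(n', b')$
has type $(n n', \, b + b')$.

\begin{lem}\label{L_Ghost}
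Let $Z$ be a nonempty finite $E$-CW complex whose stabilizers all have corank
greater than~$\rho$.
Let $B$ have type $(n, b)$, with $n + b \leq \rho$.
Then the composite of the unit $k \to C^* (Z)$ with any morphism
$C^* (Z) \to B$ is zero.
\end{lem}

\begin{proof}
Let $R \subseteq H^* (E; k)$ be the polynomial ring generated by $H^1 (E; k)$
if $p = 2$, and by the Bocksteins of these classes if $p$ is odd.
It acts centrally on the derived category.
For a subgroup $H$, the kernel $\fp_H$ of $R \to H^* (H; k)$ is generated by
linear forms, and its height is the corank of~$H$.
Moreover, $H^* (H; k)$ is a finitely generated free module over the polynomial
ring $R / \fp_H$.

Let $I$ be the intersection of the ideals $\fp_D$ over all stabilizers $D$
of points of~$Z$.
If $H$ has corank at most $b$, then the image of $I$ in $R / \fp_H$ has height
greater than $\rho - b \geq n$.
Polynomial rings are Cohen--Macaulay, and there are finitely many such~$H$.
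By homogeneous prime avoidance, there are homogeneous elements
$x_1, \ldots, x_n \in I$ which form a regular sequence on $H^* (H; k)$
for all these~$H$.
Each $x_j$ acts as zero on $k [E / D]$ for every stabilizer~$D$,
so some power of it acts as zero on $C^* (Z)$.
Replace the $x_j$ by these powers.
The sequence remains regular.

Set $K_0 = k$, and let $K_j$ be the cone of
$x_j \colon K_{j - 1} [- \deg (x_j)] \to K_{j - 1}$.
Since each $x_j$ acts as zero on $C^* (Z)$, the unit factors as
\[
k = K_0 \to K_1 \to \cdots \to K_n \to C^* (Z).
\]
Let $H$ have corank at most~$b$.
Induction on $j$ and the long exact sequence show that, up to a shift,
\[
\Hom^* (K_j, \, k [E / H]) \cong H^* (H; k) / (x_1, \ldots, x_j).
\]
Since $x_j$ is injective on $\Hom^* (K_{j - 1}, \, k [E / H])$,
the map $K_{j - 1} \to K_j$ induces zero on $\Hom^* (-, \, k [E / H])$.

Now let $B' \to B \to B''$ be as in the definition of type.
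Given $K_n \to B$, the composite $K_{n - 1} \to K_n \to B \to B''$ is zero,
so $K_{n - 1} \to B$ lifts to~$B'$.
Repeating this $n$ times shows that $K_0 \to B$ factors through zero.
\end{proof}

\begin{ntn}\label{N_T}
Let $d \geq 1$ and $0 \leq \rho < r$ be integers.
Let $U = \R [E]^d$, and let $S \subseteq U$ be the union of the subspaces $U^H$
over all subgroups $H$ of corank at most~$\rho$.
Then $U \setminus S$ deformation retracts equivariantly onto a finite
$E$-CW complex $Z_{d, \rho}$ in the unit sphere of~$U$.
This complex has dimension less than $d |E|$,
and all its stabilizers have corank greater than~$\rho$.
Complete its augmentation to an exact triangle
\[
C_* (Z_{d, \rho}) \longrightarrow k
 \stackrel{\zeta}{\longrightarrow} T_{d, \rho}
 \longrightarrow C_* (Z_{d, \rho}) [1].
\]
\end{ntn}

\begin{lem}\label{L_T}
Adopt Notation~\ref{N_T}.
\begin{enumerate}
\item\label{I_Type}
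$T_{d, \rho}$ has type $(d p^{\rho} + 1, \, \rho)$.
\item\label{I_Map}
Let $Y$ be a finite $E$-CW complex whose stabilizers have corank greater
than~$\rho$.
Suppose that each cell with stabilizer $H$ has dimension less than
$d [E : H] / 2$.
Then there is an equivariant map $Y \to Z_{d, \rho}$.
\item\label{I_Euler}
If $d = 1$ and $\rho = 0$, then $\zeta \otimes \zeta \neq 0$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $T_{d, \rho} \cong C_* (U, \, U \setminus S)$.
Triangulate the sphere $U \cup \{ \infty \}$ equivariantly,
so that $\infty$ is a vertex, $S \cup \{ \infty \}$ is a subcomplex,
and stabilizers of simplices fix them pointwise.
The space $U$ deformation retracts onto the union of the dual cells of the
simplices other than~$\infty$.
The space $U \setminus S$ deformation retracts onto the union of the dual cells
of the simplices not in $S \cup \{ \infty \}$.
So $T_{d, \rho}$ is represented by a complex with one generator
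for each simplex of $S \cup \{ \infty \}$ other than~$\infty$.
These simplices have dimension at most $d p^{\rho}$,
and their stabilizers have corank at most~$\rho$.
A $p$-group acts trivially on orientations with coefficients in~$k$.
This proves~(\ref{I_Type}).

For~(\ref{I_Map}), let $H$ have corank greater than~$\rho$.
Then $(U \setminus S)^H$ is the complement in $U^H$ of finitely many subspaces
$U^{H'}$ with $H' \supsetneq H$.
Each has codimension at least $d [E : H] / 2$.
By general position, a map to $U \setminus S$ can be constructed
one orbit of cells at a time.

In~(\ref{I_Euler}), $Z_{1, 0}$ is equivalent to the unit sphere of the reduced
regular representation.
So $T_{1, 0}$ is a shift of $k$, and $\zeta$ is the Euler class of this
representation.
It is a product of nonzero linear forms in the polynomial ring $R$ above,
and hence is not nilpotent.
\end{proof}

Let $\Sigma$ be the order complex of a finite poset on which $E$ acts.
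A \emph{coefficient system} assigns a bounded complex $\cD (\sigma)$ of finite
dimensional vector spaces to each simplex~$\sigma$.
It comes with functorial chain maps $\cD (\sigma) \to \cD (\tau)$ for faces
$\tau \subseteq \sigma$, and with a compatible action of~$E$.
For an invariant subcomplex $\Sigma'$, let $F (\Sigma')$ be the total complex
of simplicial chains of $\Sigma'$ with these coefficients.
A simplex $\sigma$ contributes $\cD (\sigma)$,
with degrees lowered by $\dim (\sigma)$.

\begin{lem}\label{L_AW}
Partition the vertices of $\Sigma$ into two invariant sets,
and let $\Sigma_0$ and $\Sigma_1$ be the full subcomplexes on these sets.
Set $Q = F (\Sigma) / F (\Sigma_1)$.
If there is an equivariant map $\Sigma_0 \to Z_{d, \rho}$, then
$\zeta \otimes \id_Q \colon Q \to T_{d, \rho} \otimes Q$ is zero.
\end{lem}

\begin{proof}
Order the vertices of each simplex by listing first those in $\Sigma_0$
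and then those in $\Sigma_1$, using the order of the poset within each group.
This rule is equivariant and compatible with passing to faces.
The Alexander--Whitney formula
\[
(v_0, \ldots, v_n) \otimes x \longmapsto
 \sum_{j = 0}^n (v_0, \ldots, v_j) \otimes
   \bigl( (v_j, \ldots, v_n) \otimes x_j \bigr),
\]
with $x_j$ the image of $x$ in $\cD (v_j, \ldots, v_n)$,
induces an equivariant chain map $Q \to C_* (\Sigma) \otimes Q$.
The term indexed by $j$ is zero unless $v_j \in \Sigma_0$,
in which case $(v_0, \ldots, v_j)$ is a simplex of~$\Sigma_0$.
So we have a right inverse for the augmentation
$C_* (\Sigma_0) \otimes Q \to Q$.
Therefore $C_* (Z_{d, \rho}) \otimes Q \to Q$ also has a right inverse,
and the next map in the exact triangle is zero.
\end{proof}

\section{The lower bound}\label{S_Lower}

We keep the conventions of Section~\ref{S_Alg}.
Fix an integer $q \geq 2$ and $N > 2 p q$, with $N$ odd if $p$ is odd.
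Let $X = X_E = \prod_{c \in \cL} S_c$ be as in Construction~\ref{C_X}.

The idea is that, on the level of cochains, a map from $X$ to a complex of
dimension $n$ involves only $n / N$ of the spheres $S_c$ at a time.
The possible sets of spheres form a complex of dimension about $n / N$.
We use this complex to produce a new target of smaller dimension.

\subsection{A filtration of the cochain complex}

For $c \in \cL$, let $B_c$ be the cone on $S_c$, and set $D_c = C^* (B_c, S_c)$.
Its cohomology is $k$, in degree $N + 1$.
Let $a_c \colon D_c \to k$ be restriction to the vertex of the cone.
For $J \subseteq \cL$, set $D_J = \bigotimes_{c \in J} D_c$,
with $D_{\varnothing} = k$.
The maps $a_c$ give maps $D_J \to D_{J'}$ for $J' \subseteq J$.
Here and below, $E$ permutes tensor factors with the usual signs.

Let $\Delta$ be the order complex of the poset of all subsets of~$\cL$.
It is the standard triangulation of the cube $[0, 1]^{\cL}$.
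Define a coefficient system by
\[
\cD (J_0 \subsetneq J_1 \subsetneq \cdots \subsetneq J_n) =
\begin{cases}
D_{J_n} & J_0 = \varnothing \\
0 & J_0 \neq \varnothing.
\end{cases}
\]
Let $\Delta_m$ be the full subcomplex on the sets $J$ with $|J| \leq m$.
We call the inclusion of $k = F (\Delta_0)$ in $F (\Delta_m)$ or $F (\Delta)$
the \emph{unit}.

\begin{lem}\label{L_Filt}
\mbox{}
\begin{enumerate}
\item\label{I_Conn}
$F (\Delta) / F (\Delta_m)$ has no cohomology in degrees less than $N (m + 1)$.
\item\label{I_Model}
There is an isomorphism $F (\Delta) \cong C^* (X)$ in the derived category
which preserves units.
\end{enumerate}
\end{lem}

\begin{proof}
The simplices with least vertex $\varnothing$ and greatest vertex $J$
are exactly the interior simplices of the face $[0, 1]^J \times \{ 0 \}$.
Therefore
\[
F (\Delta_j) / F (\Delta_{j - 1}) \cong
 \bigoplus_{|J| = j}
   C_* \bigl( [0, 1]^J, \, \partial [0, 1]^J \bigr) \otimes D_J.
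\]
The cohomology of this complex is concentrated in degree $(N + 1) j - j = N j$.
This proves~(\ref{I_Conn}).

The coefficients are constant on each open face of the cube.
The corresponding cubical chain complex is
$\bigotimes_{c \in \cL} \Cone (a_c)$.
Subdivision gives an equivariant chain map from it to $F (\Delta)$,
which is a quasi-isomorphism on each of the subquotients above.
Next, let $A_c$ be the cone of the inclusion $D_c \to C^* (B_c)$.
Restriction to $S_c$ and to the vertex give quasi-isomorphisms
\[
C^* (S_c) \longleftarrow A_c \longrightarrow \Cone (a_c).
\]
They preserve units and commute with the action of~$E$.
Taking the tensor product over $c$ proves~(\ref{I_Model}).
\end{proof}

\subsection{The recursion}

\begin{dfn}
Let $d \geq 1$ and $\rho \geq 0$ be integers.
We say that $P (d, \rho)$ holds if there are a finite $E$-CW complex $Z$
and a morphism $C^* (Z) \to C^* (X)$ in the derived category such that:
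\begin{enumerate}
\item
$\dim (Z) < d |E|$.
\item
Every stabilizer in $Z$ has corank greater than~$\rho$.
\item
The morphism preserves units.
\end{enumerate}
\end{dfn}

Any equivariant map $X \to Z$ gives a unit preserving morphism.
Also, $P (d, \rho)$ forces $Z \neq \varnothing$, and hence $r > \rho$.

\begin{prp}\label{P_Rec}
Let $d \geq 1$ and $\rho \geq 0$ be integers, and set $l = d p^{\rho} + 1$.
Suppose that $P (q d, \, 2 l^2)$ holds.
Then $P (d, \rho)$ holds, and $(d, \rho) \neq (1, 0)$.
\end{prp}

\begin{proof}
Let $Z$ and $\theta \colon C^* (Z) \to C^* (X) \cong F (\Delta)$
be as in $P (q d, \, 2 l^2)$.
We have $r > 2 l^2 > \rho$.
Write $T = T_{d, \rho}$, and set $m = \lfloor q d |E| / N \rfloor$.
Then
\begin{equation}\label{E_m}
\dim (Z) < N (m + 1)
\qquad \mbox{and} \qquad
p m < \frac{d |E|}{2}.
\end{equation}
By Lemma \ref{L_Filt}(\ref{I_Conn}) and the first inequality,
there are no nonzero morphisms from $C^* (Z)$ to $F (\Delta) / F (\Delta_m)$.
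So $\theta$ lifts to $\theta_1 \colon C^* (Z) \to F (\Delta_m)$.
For the same degree reason,
$\Hom (k, F (\Delta_m)) \to \Hom (k, F (\Delta))$ is injective.
Thus $\theta_1$ preserves units.

Let $\Sigma_1 \subseteq \Delta_m$ be the full subcomplex on the sets $J$
whose stabilizer has corank at most~$\rho$.
Let $\Sigma_0$ be the full subcomplex on the other vertices of~$\Delta_m$,
and set $Q = F (\Delta_m) / F (\Sigma_1)$.
We claim that:
\begin{enumerate}
\item\label{I_Kill}
$\zeta \otimes \id_Q = 0$.
\item\label{I_Sing}
$F (\Sigma_1)$ has type $(l, \, l \rho)$.
\end{enumerate}
For both parts, observe that the orbits of a subgroup $H$ on $\cL$
have cardinality $|H|$ or $|H| / p$.

We prove~(\ref{I_Kill}).
Let $\sigma$ be a simplex of $\Sigma_0$, with stabilizer~$H$.
Then $H$ fixes each vertex of $\sigma$, so its corank is greater than~$\rho$.
Since $\sigma$ is a chain of $H$-invariant sets of cardinality at most $m$,
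the second part of~(\ref{E_m}) gives
\[
\dim (\sigma) \leq \frac{p m}{|H|} < \frac{d [E : H]}{2}.
\]
Now apply Lemma \ref{L_T}(\ref{I_Map}) and Lemma~\ref{L_AW}.

We prove~(\ref{I_Sing}).
Each vertex $J$ of $\Sigma_1$ is invariant under a subgroup of
order $p^{r - \rho}$.
So $|J|$ is a multiple of $p^{r - \rho - 1}$.
By~(\ref{E_m}), a simplex of $\Sigma_1$ has at most
$m / p^{r - \rho - 1} + 1 \leq l$ vertices.
Its stabilizer $H$ therefore has corank at most $l \rho$.
Its coefficient complex is zero or has one dimensional cohomology.
In the latter case it is isomorphic to a shift of $k$
in the derived category of $k [H]$, since $H$ is a $p$-group.
The filtration of $\Sigma_1$ by skeleta now gives~(\ref{I_Sing}).

Consider the morphism
\[
(\zeta \otimes \id) \circ \theta_1 \colon
  C^* (Z) \longrightarrow T \otimes F (\Delta_m).
\]
By~(\ref{I_Kill}), its composite with the map to $T \otimes Q$ is zero.
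So it factors through $T \otimes F (\Sigma_1)$.
By~(\ref{I_Sing}) and Lemma \ref{L_T}(\ref{I_Type}),
this complex has type $(l^2, \, (l + 1) \rho)$.
Since $\rho \leq l - 1$, we have $l^2 + (l + 1) \rho \leq 2 l^2$.
Lemma~\ref{L_Ghost} therefore shows that the composite
\begin{equation}\label{E_Zero}
k \stackrel{\zeta}{\longrightarrow} T
  \longrightarrow T \otimes F (\Delta_m),
\end{equation}
in which the second map is induced by the unit, is zero.

It follows that the corresponding morphism $k \to T \otimes C^* (X)$ is zero.
By the triangle in Notation~\ref{N_T},
the unit of $C^* (X)$ lifts to a morphism
$k \to C_* (Z_{d, \rho}) \otimes C^* (X)$.
By duality, this is a unit preserving morphism
$C^* (Z_{d, \rho}) \to C^* (X)$.
Thus $P (d, \rho)$ holds.

Finally, suppose that $(d, \rho) = (1, 0)$.
The orbits of $E$ on $\cL$ have cardinality $|E| / p$,
which exceeds $m$ by~(\ref{E_m}).
So $\Sigma_1 = \{ \varnothing \}$ and $F (\Sigma_1) = k$.
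Since (\ref{E_Zero}) is zero,
$\zeta \colon k \to T$ factors through $T \otimes Q [-1]$.
By~(\ref{I_Kill}), the tensor product of $\zeta$ with the identity
of this complex is zero.
Hence $\zeta \otimes \zeta = 0$,
which contradicts Lemma \ref{L_T}(\ref{I_Euler}).
\end{proof}

Define integers, depending only on $p$ and $q$, by
\begin{equation}\label{E_rho}
\rho_0 = 0
\qquad \mbox{and} \qquad
\rho_{j + 1} = 2 \bigl( q^j p^{\rho_j} + 1 \bigr)^2.
\end{equation}

\begin{thm}\label{T_Lower}
Let $j \geq 1$, let $r \geq 1$, and let $E = (\Z / p \Z)^r$.
\begin{enumerate}
\item\label{I_Index}
If $r > \rho_j$, then $\ind_E (X_E) \geq q^j |E|$.
\item\label{I_Orbit}
If $1 \leq d \leq q^j$, then the image of every equivariant map
$X_E \to \R [E]^d$ contains a point whose stabilizer has corank at most~$\rho_j$.
\end{enumerate}
\end{thm}

\begin{proof}
By Proposition~\ref{P_Rec}, $P (q, \rho_1)$ is false,
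and $P (q^{i + 1}, \rho_{i + 1})$ implies $P (q^i, \rho_i)$ for all~$i$.
So $P (q^j, \rho_j)$ is false.
If (\ref{I_Index}) failed, then a map $X_E \to E_n E$ with $n < q^j |E|$
would imply $P (q^j, \rho_j)$.
Part~(\ref{I_Orbit}) is trivial if $r \leq \rho_j$.
Otherwise, its failure would give an equivariant map
$X_E \to Z_{d, \rho_j}$, which again implies $P (q^j, \rho_j)$.
\end{proof}

\begin{cor}\label{C_Lower}
There is $c > 0$, depending only on $p$ and $q$, such that
for all $r \geq 1$ the group $E = (\Z / p \Z)^r$ satisfies
\[
F (E, N) \geq \ind_E (X_E) \geq c \, |E| \, q^{\log^* |E|}.
\]
\end{cor}

\begin{proof}
Set $a = 3 + 2 \log_2 (p q)$.
For $j \geq 1$ we have $\rho_j \geq j$, so
\[
\rho_{j + 1} \leq 8 (p q)^{2 \rho_j} \leq 2^{a \rho_j}.
\]
The numbers $y_j = 2 a \rho_j$ therefore satisfy
$y_{j + 1} \leq 2 a \cdot 2^{y_j / 2} \leq 2^{y_j}$.
With $\kappa = \log^* y_1$, we get $y_j \leq t_{j + \kappa - 1}$, and hence
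$p^{\rho_j} \leq 2^{y_j} \leq t_{j + \kappa}$.

Take $j = \log^* |E| - \kappa - 1$.
If $j \geq 1$, then $|E| > t_{j + \kappa}$, so $r > \rho_j$.
Theorem \ref{T_Lower}(\ref{I_Index}) gives the estimate with
$c = q^{- \kappa - 1}$.
For the finitely many remaining values of $r$, decrease $c$,
using the fact that $\ind_E (X_E) \geq 1$ because $X_E$ is connected.
\end{proof}

\section{Finite orbits in cubical shifts}\label{S_Shift}

The bound on the size of the orbit in Theorem \ref{T_Lower}(\ref{I_Orbit})
does not depend on the rank of~$E$.
We can therefore pass to an infinite group.
Let $p$, $q$, and $N$ be as in Section~\ref{S_Lower},
and let $\rho_j$ be as in~(\ref{E_rho}).

\begin{thm}\label{T_Shift}
Let $G = \bigoplus_{n = 1}^{\infty} \Z / p \Z$.
The free action of $G$ on the compact metrizable space $X_G$
has the following properties.
\begin{enumerate}
\item\label{I_Each}
Each nonzero element of $G$ acts without fixed points on a factor of $X_G$
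which embeds equivariantly in $([0, 1]^{N + 1})^G$.
\item\label{I_All}
If $j \geq 1$ and $1 \leq d \leq q^j$, then the image of every equivariant map
$X_G \to ([0, 1]^d)^G$ contains an orbit with at most $p^{\rho_j}$ points.
\end{enumerate}
In particular, no free factor of $X_G$ embeds in any cubical shift.
\end{thm}

\begin{proof}
For~(\ref{I_Each}), use the factor $\Map_C (G, S^N)$,
with $C$ generated by the given element.

An equivariant map as in~(\ref{I_All}) has the form
$x \mapsto (f (g x))_{g \in G}$ for some $f \colon X_G \to [0, 1]^d$.
Let $G_r \subseteq G$ be the sum of the first $r$ summands.
Restriction gives surjective $G_r$-equivariant maps
$\pi_r \colon X_G \to X_{G_r}$, and $X_G$ is the inverse limit of these spaces.
So there are maps $f_r \colon X_{G_r} \to \R^d$ such that
$\varepsilon_r = \| f_r \circ \pi_r - f \|_{\infty} \to 0$.
Apply Theorem \ref{T_Lower}(\ref{I_Orbit}) to
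$x \mapsto (f_r (g x))_{g \in G_r}$.
We get $x_r \in X_G$ and a subgroup $H_r \subseteq G_r$ of index at most
$p^{\rho_j}$ such that
\[
\| f ((g + h) x_r) - f (g x_r) \| \leq 2 \varepsilon_r
\]
for all $g \in G_r$ and $h \in H_r$.

Pass to a subsequence along which $x_r$ converges to a point $x$
and the characteristic functions of the $H_r$ converge pointwise.
Their limit is the characteristic function of a subgroup $H \subseteq G$.
Among any $p^{\rho_j} + 1$ elements of $G$,
two are congruent modulo $H_r$ for infinitely many $r$ in the subsequence.
So $[G : H] \leq p^{\rho_j}$.
Taking limits in the displayed estimate shows that $H$ fixes
$(f (g x))_{g \in G}$.
\end{proof}

\begin{rmk}
The bound in Theorem \ref{T_Shift}(\ref{I_All}) is a tower of exponentials whose
height is of order $\log d$, and growth of this kind is necessary.
Let $E \subseteq G$ be a subgroup of rank $r \geq 1$ such that
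$128 (N + 1)^{\log^* |E|} \leq d$.
Theorem~\ref{T_Upper} and Lemma \ref{L_T}(\ref{I_Map}), with $\rho = r - 1$,
give an $E$-equivariant map $X_G \to \R [E]^d$ on whose image $E$ acts freely.
After rescaling, its coordinate at $0$ defines a $G$-equivariant map
$X_G \to ([0, 1]^d)^G$.
Every orbit in the image has at least $|E|$ points.
\end{rmk}

\section{Open problems}\label{S_Open}

Our estimates leave several questions unanswered.

\begin{pbm}
Let $E = (\Z / 2 \Z)^r$.
For fixed $N$, does $(F (E, N) / |E|)^{1 / \log^* |E|}$ converge
as $r \to \infty$?
If so, what is the limit?
\end{pbm}

For $N \geq 9$, all its limit points lie between
$\lfloor (N - 1) / 4 \rfloor$ and $N + 1$.

\begin{pbm}
Is $F (G, 1) / |G|$ bounded as $G$ ranges over all finite groups?
\end{pbm}

For $N = 1$, the complex $\Delta_m$ in Proposition~\ref{P_Rec} is no smaller
than the complex it replaces, so our recursion gains nothing.

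\begin{pbm}
Are there actions of the groups $E = (\Z / 2 \Z)^r$ on simple unital
C*-algebras for which the Rokhlin dimension with commuting towers is finite
and grows faster than linearly in $|E|$,
while it remains uniformly bounded for the restrictions to subgroups
of order two?
\end{pbm}

\begin{thebibliography}{99}

\bibitem{ABIM}
L.~L. Avramov, R.-O. Buchweitz, S.~B. Iyengar, and C.~Miller,
\emph{Homology of perfect complexes},
Adv. Math. \textbf{223} (2010), 1731--1781.

\bibitem{BIKO}
P.~A. Bergh, S.~B. Iyengar, H.~Krause, and S.~Oppermann,
\emph{Dimensions of triangulated categories via Koszul objects},
Math. Z. \textbf{265} (2010), 849--864.

\bibitem{BCR}
J.~Bochnak, M.~Coste, and M.-F. Roy,
\emph{Real Algebraic Geometry}, Springer, 1998.

\bibitem{Car}
G.~Carlsson,
\emph{On the homology of finite free $(\Z / 2)^n$-complexes},
Invent. Math. \textbf{74} (1983), 139--147.

\bibitem{Cho}
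L.~G. Chouinard,
\emph{Projectivity and relative projectivity over group rings},
J. Pure Appl. Algebra \textbf{7} (1976), 287--302.

\bibitem{CV}
R.~Cole and U.~Vishkin,
\emph{Deterministic coin tossing with applications to optimal parallel list
ranking}, Inform. and Control \textbf{70} (1986), 32--53.

\bibitem{DM}
W.~Dahmen and C.~A. Micchelli,
\emph{On the local linear independence of translates of a box spline},
Studia Math. \textbf{82} (1985), 243--263.

\bibitem{DL}
A.~Dranishnikov and M.~Levin,
\emph{A free $\Z$-action by isometries on a compact metric space which is not
embeddable into a cubical shift}, arXiv:2508.14628.

\bibitem{FH}
E.~Fadell and S.~Husseini,
\emph{An ideal-valued cohomological index theory with applications to
Borsuk--Ulam and Bourgin--Yang theorems},
Ergodic Theory Dynam. Systems \textbf{8}$^*$ (1988), 73--85.

\bibitem{GHTW}
E.~Gardella, P.~M. Hajac, M.~Tobolski, and J.~Wu,
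\emph{The local-triviality dimension of actions of compact quantum groups},
arXiv:1801.00767.

\bibitem{HWZ}
I.~Hirshberg, W.~Winter, and J.~Zacharias,
\emph{Rokhlin dimension and C*-dynamics},
Comm. Math. Phys. \textbf{335} (2015), 637--670.

\bibitem{Lin}
N.~Linial,
\emph{Locality in distributed graph algorithms},
SIAM J. Comput. \textbf{21} (1992), 193--201.

\bibitem{Mat}
J.~Matou\v{s}ek,
\emph{Using the Borsuk--Ulam Theorem}, Springer, 2003.

\bibitem{Nar}
P.~Naryshkin,
\emph{URP, comparison, mean dimension, and sharp shift embeddability},
arXiv:2410.01757.

\bibitem{Qui}
D.~Quillen,
\emph{The spectrum of an equivariant cohomology ring I, II},
Ann. of Math. \textbf{94} (1971), 549--602.

\bibitem{Sch}
A.~S. Schwarz,
\emph{The genus of a fiber space},
Amer. Math. Soc. Transl. (2) \textbf{55} (1966), 49--140.

\bibitem{Shi}
R.~Shi,
\emph{Finite mean dimension and marker property},
Trans. Amer. Math. Soc. \textbf{376} (2023).

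\bibitem{Sto}
S.~Stolz,
\emph{The level of real projective spaces},
Comment. Math. Helv. \textbf{64} (1989), 661--674.

\bibitem{TTY}
M.~Tsukamoto, M.~Tsutaya, and M.~Yoshinaga,
\emph{$G$-index, topological dynamics and the marker property},
Israel J. Math. \textbf{251} (2022), 737--764.

\end{thebibliography}

\end{document}
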